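\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\AH}{\mathcal{AH}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bi}{\bar{\iota}}
\newcommand{\bp}{\bar{p}}
\newcommand{\bq}{\bar{q}}
\newcommand{\bX}{\bar{X}}
\newcommand{\bY}{\bar{Y}}
\newcommand{\ty}[2]{\text{#1--#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{A short construction of the Asaeda--Haagerup fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

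\begin{abstract}
Grossman, Izumi and Snyder constructed a generalized Haagerup subfactor $\cS$ for the group $\Z/4\Z\times\Z/2\Z$. They showed that an orbifold quotient of $\cS$ is Morita equivalent to the Asaeda--Haagerup subfactor, and that the Morita equivalence class contains exactly six fusion categories. Their construction rests on a computer check of $40600$ equations. We give a shorter proof of these results, in which that check is replaced by nine sums of eight terms each. The Asaeda--Haagerup subfactor is then found by counting modulo three, and the six categories by one calculation with Frobenius reciprocity.
\end{abstract}

\maketitle

\section{Introduction}

The exceptional objects that turn up in a classification often have to be constructed twice: once to show that they exist, and again in a form that a reader can check. Several sporadic simple groups, for instance, were built by machine before they were built by hand. The small index subfactors have had a similar history.

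The Asaeda--Haagerup subfactor has index $\frac{5+\sqrt{17}}{2}$, and was first obtained by a long calculation with connections \cite{AH99}. Grossman, Izumi and Snyder \cite{GIS} later traced it to a more symmetric source. They found a subfactor $\cS$ of index $5+\sqrt{17}$ whose principal graph is a star with eight arms of length three, permuted by $G=\Z/4\Z\times\Z/2\Z$. They proved that the even parts of the Asaeda--Haagerup subfactor are Morita equivalent to a $\Z/2\Z$ orbifold of the even part of $\cS$. Combining this with the partial classification in \cite{GS16}, they showed that the Morita equivalence class has exactly six members. For the existence of $\cS$ they tabulated a solution of Izumi's polynomial equations \cite{Izu01,Izu18}, and checked the $40600$ equations by computer.

The goal of this paper is to give a short proof of all three results: the existence of $\cS$ (Theorem \ref{thm:S}), the Morita equivalence with the resulting construction of the Asaeda--Haagerup subfactor (Theorem \ref{thm:AH}), and the classification (Theorem \ref{thm:six}).

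The argument runs as follows. When the indices in Izumi's equations are lifted from $G$ to $\Z^2$, all of the signs in the equations cancel. The solution becomes a product of three values of one function $u$, which is given by a table with eight entries. The equations then reduce to one identity for sums of products of four values of $u$, and one for sums of products of six. The first takes seven short calculations. For the second we use the first to derive linear relations among the possible errors. Since $G$ is small, these relations force every error to vanish once two of them do.

Next we pass to the orbifold, which has a Q-system of dimension $5+\sqrt{17}$ for each of its four non-invertible simple objects. The dual category of each Q-system has four simple objects of dimension $\frac{3+\sqrt{17}}{2}$. Counting triples of them modulo three produces the object that generates the Asaeda--Haagerup subfactor. Finally, comparing the four Q-systems shows that any further category in the Morita equivalence class comes from a subgroup of $\Z/4\Z$. This replaces the case analysis in \cite[Section 3]{GIS}.

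Several ideas are taken from earlier work. The plan of constructing $\cS$, taking an orbifold, and studying a dual category is that of \cite{GIS}, and we found $u$ by factoring the table given there. For cyclic groups of odd order, solutions in product form go back to Evans and Gannon \cite{EG11}. Huang \cite{Hua26} and Gannon, Schopieray and Yadav \cite{GSY26} recently constructed such solutions for every odd order from the double sine function, and Radchenko and Wheeler \cite{RW26} obtained related results for near-group categories. The constructions in \cite{Hua26,GSY26} use contour integrals, do not cover groups of even order, and do not give unitarity in general. The reduction to sums of four and six factors appears for odd order in \cite[Section 3]{GSY26}, and our Lemmas \ref{lem:common} and \ref{lem:cubic} are versions of that reduction with signs. Huang also deduces some cubic equations from others by linear algebra, though by a different method from our Lemma \ref{lem:spread}.

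No result of \cite{GIS} is used. We rely on four theorems from other papers, each of which is also an input to \cite{GIS}. One of them, the partial classification from \cite{GS16}, was proved with a computer. It is needed only in the last section, so the constructions of $\cS$ and of the Asaeda--Haagerup subfactor involve no machine calculation.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation and states the four theorems. In Section \ref{sec:S}, which contains most of the work, we construct $\cS$. In Section \ref{sec:AH} we recover the Asaeda--Haagerup subfactor, and in Section \ref{sec:six} we determine its Morita equivalence class. The Appendix lists the values needed to check the nine sums.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper $G=\Z/4\Z\times\Z/2\Z$ and $d=4+\sqrt{17}$, so that $d^2=8d+1$. We also put $\nu=\frac{d-1}{2}=\frac{3+\sqrt{17}}{2}$, so that $\nu^2=3\nu+2$.

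\subsection{Module categories and Q-systems}\label{sub:modules}

We use sector notation. Tensor product symbols are omitted, $\bar x$ is the dual of $x$, and $(x,y)=\dim\Hom(x,y)$. Objects of composable Morita equivalences can be multiplied, Frobenius reciprocity holds for these products, and the Frobenius--Perron dimension is additive and multiplicative; see \cite[Section 2]{GS16}.

If $x$ is a simple object of an indecomposable left module category, then $x\bar x$ is a division algebra, and its modules recover the module category \cite{Ost03}. It follows that two simple objects giving isomorphic algebras differ by an invertible object of the dual category. An invertible object $g$ occurs in $x\bar x$ exactly when $gx\cong x$, and then it occurs once. These invertible objects form a subalgebra, say of dimension $m$. Since $x$ is a module over this subalgebra, it factors as
\begin{equation}\label{eq:factor}
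x=x_0x',\qquad \dim(x')^2=\dim(x)^2/m,
\end{equation}
where $x_0\bar x_0$ is the subalgebra and $x'$ is simple. In particular $\dim(x)^2/m$ is an algebraic integer.

A Q-system in a category of endomorphisms of a factor $M$ has the form $\iota\bi$ for a subfactor $\iota\colon N\to M$, whose index is the dimension of the Q-system. For $\sigma$ simple and self-dual, a Q-system on $1+\sigma$ is given by one isometry in $\Hom(1,\sigma^2)$ and one in $\Hom(\sigma,\sigma^2)$, subject to equations involving only these isometries and their images under $\sigma$ \cite{GI08}. The following general fact is proved by a short skein argument.

\begin{theorem}[{\cite[Theorem 3.4]{GS16}}]\label{thm:skein}
Let $\sigma$ be a self-dual simple object of a unitary fusion category. If $\sigma^2=1+\sigma+\pi$, where $\pi\ne\sigma$ is simple and not invertible, then $1+\sigma$ admits a Q-system.
\end{theorem}

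\subsection{Generalized Haagerup categories}

We state Izumi's reconstruction theorem for our group $G$, with his cube roots of unity $\eta_g$ set equal to $1$. The unknowns are signs $\epsilon_h(g)$ and complex numbers $A_g(h,k)$, with all indices in $G$. The equations are
\begin{gather}
\epsilon_{h+k}(g)=\epsilon_h(g)\epsilon_k(g+2h),\qquad \epsilon_h(0)=1,\label{I1}\\
A_{g+2h}(m,n)=\epsilon_h(g)\epsilon_h(g+m)\epsilon_h(g+n)\epsilon_h(g+m+n)A_g(m,n),\label{I2}\\
A_g(h,k)=A_{g+h}(h,k)\epsilon_h(g)\epsilon_h(g+k)=A_{g+k}(h,k)\epsilon_k(g)\epsilon_k(g+h),\label{I3}\\
\begin{aligned}
A_g(h,k)=\overline{A_g(k,h)}&=A_g(-k,h-k)\epsilon_{-k}(g+h)\epsilon_{-k}(g+k)\epsilon_{-k}(g+h+k)\\
&=A_g(k-h,-h)\epsilon_{-h}(g+h)\epsilon_{-h}(g+k)\epsilon_{-h}(g+h+k),
\end{aligned}\label{I4}\\
A_g(h,0)=\delta_{h,0}-\frac1{d-1},\qquad \sum_hA_g(h,0)=-\frac1d,\label{I5}\\
\sum_hA_g(h-g,k)\overline{A_{g'}(h-g',k)}=\delta_{g,g'}-\frac{\delta_{k,0}}{d},\label{I6}
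\end{gather}
and
\begin{equation}\label{I7}
\begin{aligned}
\sum_l&A_g(x+y,l)A_{g-m+x}(-x,l+m)A_{g-n+x+y}(-y,l+n)+\frac{\delta_{x,0}\delta_{y,0}}{d}\\
={}&A_g(m+x,n+x+y)A_{g-m}(n+y,m+x+y)\,\epsilon_m(g-m+x)\\
&\times\epsilon_{m+x}(g-m+n+y)\,\epsilon_n(g-n+x+y)\,\epsilon_{n+y}(g-n+x).
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Sections 4 and 6]{Izu18}}]\label{thm:izumi}
A solution of \eqref{I1}--\eqref{I7} gives a type III factor $M$, an outer action $\alpha$ of $G$ on $M$, an irreducible endomorphism $\rho$ of dimension $d$, and isometries $S\in\Hom(1,\rho^2)$ and $T_g\in\Hom(\alpha_g\rho,\rho^2)$ satisfying the Cuntz relations, such that
\[
\alpha_g\rho=\rho\alpha_{-g},\qquad \alpha_h(S)=S,\qquad \alpha_h(T_g)=\epsilon_h(g)T_{g+2h}.
\]
The sectors $\alpha_g$ and $\alpha_g\rho$ are all distinct, and every $1+\alpha_g\rho$ admits a Q-system.
\end{theorem}

\subsection{The Asaeda--Haagerup fusion categories}

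The next theorem is used only to identify the subfactor that we construct.

\begin{theorem}[\cite{Haa94,AH99}; see \cite{JMS14}]\label{thm:unique}
An irreducible finite depth subfactor of index $\frac{5+\sqrt{17}}2$ has the same standard invariant as the Asaeda--Haagerup subfactor or its dual.
\end{theorem}

The even parts of this subfactor are $\AH_1$, with six simple objects, and $\AH_2$, with nine. A third category $\AH_3$ in the same Morita equivalence class is described in \cite{GS16}. The three are pairwise inequivalent, each has at most two invertible objects, and their Brauer--Picard group is the Klein four-group \cite{GS16}.

The category $\AH_2$ has two simple objects of dimension $d$. Exactly one of them occurs in no product $x\bar x$ with $x$ simple of dimension $\nu$. We call it $\pi_1$; in \cite{GS16} it is called $\alpha\pi$.

\begin{theorem}[{\cite[Theorem 6.10]{GS16}}]\label{thm:cases}
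Let $\cE$ be a fusion category which is Morita equivalent to $\AH_2$, but not equivalent to $\AH_1$, $\AH_2$ or $\AH_3$. Then $\cE$ falls into exactly one of four cases, and the case determines the fusion module over $\AH_i$ of every Morita equivalence between $\cE$ and $\AH_i$.
\end{theorem}

We number the cases (4)--(7), as in \cite{GIS}, whose appendix reprints the fusion modules. Only the following entries of those tables are needed. Over $\AH_2$, the module has $4/m$ \emph{small} simple objects, of dimension $\sqrt{m(d+1)}$, and $n$ further simple objects, which we call \emph{large}. With $J$ denoting a matrix of ones, $1+\pi_1$ acts by
\begin{equation}\label{eq:cases}
\begin{pmatrix}2I&cJ\\cJ&c'J\end{pmatrix},
\qquad\text{where}\qquad
\begin{array}{c|cccc}
\text{case}&m&n&c&c'\\\hline
(4)&1&2&1&4\\
(5)&2&4&1&2\\
(6),(7)&4&2&2&4
\end{array}
\end{equation}
Over $\AH_3$, the modules in cases (4) and (7) each have three simple objects, with squared dimensions $2d+2$, $2d+2$ and $28d+4$.

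\section{Existence of $\cS$}\label{sec:S}

In this section we prove the following theorem.

\begin{theorem}\label{thm:S}
Equations \eqref{I1}--\eqref{I7} have a solution with $\epsilon_{(0,1)}(g)=1$ and $\epsilon_{(2,0)}(g)=(-1)^{g_2}$ for all $g=(g_1,g_2)$. Hence there is a subfactor $\cS$ of index $5+\sqrt{17}$ whose principal graph is a star with eight arms of length three, and whose principal even part is a generalized Haagerup category for $G$.
\end{theorem}

\subsection{The function $u$}

Write $G=\Z^2/L$ with $L=4\Z\times2\Z$, and put $e=(1,0)$ and $f=(0,1)$. We write $x\equiv y$ if $x-y\in L$, and let $\delta$ be the indicator function of $L$. For $\lambda\in L$ and $x\in\Z^2$ put
\[
\chi_\lambda(x)=(-1)^{x_2\lambda_1/4+x_1\lambda_2/2}.
\]
This sign is multiplicative in $x$ and in $\lambda$, and equals $1$ for $x\in L$. Let $t=-1/\sqrt d$ and $\mu=t-t^{-1}$. Then
\[
t^4+8t^2=1,\qquad \mu^2=6+2t^2 .
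\]
Define
\begin{equation}\label{eq:XY}
X=\frac{1-t^2}{4t}+\I\,\frac{3+t^2}{4},\qquad Y=-\frac{1+3t^2}{4t}+\I\,\frac{1-t^2}{4}.
\end{equation}
We have $X+Y=\I-t$, and the equation for $t$ gives $|X|=|Y|=1$. Choose square roots $p$ of $X$ and $q$ of $Y$, and define $u\colon\Z^2\to\mathbb C$ by
\[
\begin{array}{c|cccc}
u(x)&x_1=0&1&2&3\\\hline
x_2=0&t&p&1&\bp\\
x_2=1&1&q&\I&\bq
\end{array}
\qquad\text{and}\qquad u(x+\lambda)=\chi_\lambda(x)u(x)\quad(\lambda\in L).
\]
From the table,
\begin{equation}\label{eq:u}
u(-x)=\overline{u(x)},\qquad |u(x)|^2=1+\mu t\,\delta(x).
\end{equation}

Two tuples $a,b$ of elements of $\Z^2$ are \emph{balanced} if they have the same length and the same sum. For such tuples we put
\[
\langle a,b\rangle=\sum_{l\in G}\prod_j u(l+a_j)\overline{u(l+b_j)}.
\]
The summand depends only on $l$ modulo $L$. We write $a\sim b$ if $a$ and $b$ agree in $G$ up to order. Whenever we list the terms of a sum over $G$, the order is $l=0,e,2e,3e,f,e+f,2e+f,3e+f$.

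\subsection{Sums of four factors}

\begin{lemma}\label{lem:four}
If $a,b$ are balanced pairs and $a\not\sim b$, then $\langle a,b\rangle=0$.
\end{lemma}

\begin{proof}
After a translation the sum is $W(h,k)=\langle(0,h+k),(h,k)\rangle$ with $h,k\notin L$. It is symmetric in $h$ and $k$. The substitution $l\mapsto-l-h-k$ shows that it is real, and then $l\mapsto l+h$ gives $W(-h,k)=W(h,k)$. Also $W(h+\lambda,k)=\chi_\lambda(k)W(h,k)$. So it is enough to consider the fifteen unordered pairs from $2e$, $f$, $2e+f$, $e$, $e+f$, and we may change the sign or the lift of either member.

If $2h\in L$, then $W(h,k)=W(h-2h,k)=\chi_{2h}(k)W(h,k)$. This gives $W(h,k)=0$ for eight of the pairs:
\[
h=2e,\ k\in\{f,2e+f,e+f\};\qquad h=f,\ k\in\{e,e+f\};\qquad h=2e+f,\ k\in\{e,f,2e+f\}.
\]
Here are the other seven.
{\footnotesize
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
h,\ k&\text{terms}&\text{sum}\\\hline
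2e,\ -2e&t^2,\,X^2,\,t^2,\,\bX^2,\,1,\,-Y^2,\,1,\,-\bY^2&2t^2+2+4(\RE X)^2-4(\RE Y)^2\\
f,\ -f&t^2,\,-X\bY,\,-1,\,-\bX Y,\,t^2,\,-\bX Y,\,-1,\,-X\bY&2(t^2+1-|X+Y|^2)\\
e,\ -e&t^2,\,tX,\,1,\,t\bX,\,-1,\,-\I Y,\,-1,\,\I\bY&t^2-1+2t\RE X+2\IM Y\\
e+f,\ -e-f&t^2,\,-\I X,\,-1,\,\I\bX,\,-1,\,tY,\,1,\,t\bY&t^2-1+2\IM X+2t\RE Y\\
2e,\ -e&tX,\,tX,\,t\bX,\,t\bX,\,\I Y,\,\I Y,\,-\I\bY,\,-\I\bY&4(t\RE X-\IM Y)\\
2e+f,\ -e-f&-\I tpq,\,pq,\,\bp\bq,\,\I t\bp\bq,\,pq,\,-\I tpq,\,\I t\bp\bq,\,\bp\bq&4\RE\big((1-\I t)pq\big)\\
e,\ -e+f&-t\bp q,\,pq,\,\I p\bq,\,-\I t\bp\bq,\,-tp\bq,\,\I tpq,\,-\I\bp q,\,\bp\bq&2\RE\big((\I-t)(p\bq-\I pq)\big)
\end{array}
\]}%
The first five sums vanish on substituting \eqref{eq:XY}. For the last two, note that $\I-t=X+Y=wpq$, where $w=p\bq+\bp q$ is real. So $(1-\I t)pq=\I w$, and the sixth sum vanishes. Moreover $XY=(\I-t)/(-\I-t)$ has imaginary part $-2t/(1+t^2)$, so the seventh sum is
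\[
2w(\RE X+\IM XY)=2w\,\frac{1-8t^2-t^4}{4t(1+t^2)}=0.\qedhere
\]
\end{proof}

For $k\notin L$ put $\psi_k(x)=u(x)\overline{u(x+k)}$. Lemma \ref{lem:four} and the equation $\mu^2=6+2t^2$ give the orthogonality relation
\begin{equation}\label{eq:orth}
\sum_{c\in G}\psi_k(c+l)\overline{\psi_k(c+l')}=
\begin{cases}\mu^2&\text{if }l=l',\\0&\text{if }l\not\equiv l'.\end{cases}
\end{equation}

\subsection{Sums of six factors}

For balanced triples $a,b$ put
\[
R(a,b)=\prod_{i,j=1}^3u(a_i-b_j),\qquad E(a,b)=\langle a,b\rangle-\mu R(a,b).
\]

\begin{theorem}\label{thm:sum}
If $a,b$ are balanced triples and $a\not\sim b$, then $E(a,b)=0$.
\end{theorem}

The error $E(a,b)$ is unchanged if we permute either triple or translate both, and $E(b,a)=\overline{E(a,b)}$. If we replace $a_i,b_j$ by $a_i+\lambda_i,b_j+\lambda'_j$, keeping the triples balanced, then both $\langle a,b\rangle$ and $R(a,b)$ are multiplied by $\prod_i\chi_{\lambda_i}(a_i)\prod_j\chi_{\lambda'_j}(b_j)$. So whether $E(a,b)$ vanishes depends only on the images of $a$ and $b$ in $G$.

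\begin{lemma}\label{lem:common}
Theorem \ref{thm:sum} holds if $a_i\equiv b_j$ for some $i,j$.
\end{lemma}

\begin{proof}
We may assume $a_3=b_3=0$. Then no element of $(a_1,a_2)$ is congruent to an element of $(b_1,b_2)$, since $a\not\sim b$. By \eqref{eq:u} and Lemma \ref{lem:four},
\[
\langle a,b\rangle=\mu t\,u(a_1)u(a_2)u(-b_1)u(-b_2).
\]
The right side is $\mu$ times the product of the five factors of $R(a,b)$ with $i=3$ or $j=3$. The other four factors have product $|u(a_1-b_1)|^2|u(a_1-b_2)|^2=1$.
\end{proof}

The next lemma allows us to deduce new cases from known ones. Fix $a_1,a_2,b_1,b_2$ with $a_i\not\equiv b_j$ for all $i,j$, and suppose that $k=a_1+a_2-b_1-b_2\notin L$. Put
\[
E(c)=E\big((a_1,a_2,c),(b_1,b_2,c+k)\big),
\]
and let $Z$ be the set of $c\in G$ with $E(c)\ne0$. By Lemma \ref{lem:common}, $Z$ contains none of $b_1$, $b_2$, $a_1-k$, $a_2-k$.

\begin{lemma}\label{lem:spread}
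The set $Z$ does not have exactly one element. If $a_1\not\equiv a_2$ and $Z$ contains $a_1$ or $a_2$, then $Z$ has at least three elements.
\end{lemma}

\begin{proof}
We claim that for $z=a_1$ and for $z=a_2$,
\begin{equation}\label{eq:linear}
\sum_{c\in G}\overline{\psi_k(c-z)}\,E(c)=0 .
\end{equation}
Put $\varphi(l)=u(l+a_1)u(l+a_2)u(-l-b_1)u(-l-b_2)$. The first term of $E(c)$ is $\sum_l\varphi(l)\psi_k(c+l)$, so by \eqref{eq:orth} it contributes $\mu^2\varphi(-z)$ to the sum. Now put $K=u(-k)\prod_{i,j\le2}u(a_i-b_j)$, which has modulus one. Writing out the product $R$, we see that the second term contributes $-\mu K\langle a',b'\rangle$, where
\[
a'=(-b_1,-b_2,k-z),\qquad b'=(k-a_1,k-a_2,-z).
\]
These triples are balanced and have the common entry $k-z$. The differences $-b_j-(k-a_i)$ run through the four elements $b_j-a_i$, none of which lies in $L$. Hence $a'\not\sim b'$, and Lemma \ref{lem:common} gives
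\[
\langle a',b'\rangle=\mu R(a',b')=\mu\bar K\varphi(-z).
\]
The two contributions cancel, which proves \eqref{eq:linear}.

All coefficients in \eqref{eq:linear} are nonzero, so $|Z|\ne1$. For $c\in Z$ we have $c+k\not\equiv z$, so the coefficient of $E(c)$ has modulus $|t|$ if $c\equiv z$, and modulus $1$ otherwise. Suppose that $a_1\not\equiv a_2$ and, say, $Z=\{a_1,c\}$. Taking $z=a_1$ gives $|E(c)|=|t||E(a_1)|$, while taking $z=a_2$ gives $|E(a_1)|\le|E(c)|$. This is impossible because $|t|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
By Lemma \ref{lem:common} we may assume that $a$ and $b$ are disjoint in $G$. In this proof we write $j$ for the class of $je$, and $j'$ for the class of $je+f$. Since $3$ is invertible on $G$, we can translate so that both triples have sum zero. There are fifteen unordered triples with sum zero, and they form seven orbits under $\operatorname{Aut}(G)$, which we call types.
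{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
\text{type}&\text{triples with sum zero}&\text{description up to translation}\\\hline
\text{I}&000&x,x,x\\
\text{II}&022&x,x,x+2\\
\text{III}&00'0',\ 02'2'&x,x,x+y\text{ with }y=0'\text{ or }2'\\
\text{IV}&211,\ 233,\ 21'1',\ 23'3'&x,x,x+y\text{ with $y$ of order four}\\
\text{V}&20'2'&\text{distinct, differences generate }(\Z/2\Z)^2\\
\text{VI}&013,\ 01'3'&\text{distinct, differences generate }\Z/4\Z\\
\text{VII}&0'13',\ 0'31',\ 2'11',\ 2'33'&\text{distinct, differences generate }G
\end{array}
\]}%
The group $\operatorname{Aut}(G)$ acts simply transitively on the eight pairs consisting of an element of order four and one of $0',2'$. From the list one sees that, leaving type I aside, the disjoint pairs of triples form six orbits, one for each of
\[
\ty{V}{VI},\quad\ty{II}{VII},\quad\ty{IV}{VI},\quad\ty{IV}{VII},\quad\ty{III}{VII},\quad\ty{III}{IV}.
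\]

We check the two pairs of type V--VI directly. Take $a=(2e,f,-2e-f)$. For $b=(0,e,-e)$ and for $b=(0,e+f,-e-f)$ respectively, $\langle a,b\rangle$ equals
\begin{align*}
-\I t+t\bX+\I t-tX-\I t+\I\bY+\I t+\I Y&=2\I(\RE Y-t\IM X),\\
-\I t-\I\bX-\I t-\I X-\I t-t\bY-\I t+tY&=2\I(t\IM Y-\RE X-2t).
\end{align*}
By \eqref{eq:XY} both are equal to $-\I(1+6t^2+t^4)/(2t)=\I\mu$. The values of $R(a,b)$, with the factors grouped by $j$, are $(-\I)(-p)(\bp)=\I$ and $(-\I)(q)(-\bq)=\I$. So both errors vanish.

The other five orbits follow from Lemma \ref{lem:spread}, applied to the rows of the following table in order. Each row lists the four values of $c$ that Lemma \ref{lem:common} does not cover, with the types of the resulting triples.
{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l|l}
a_1,a_2&b_1,b_2&k&\text{values of $c$ already settled}&\text{new values of }c\\\hline
1,3&0,0'&0'&2,2'\ (\ty{V}{VI})&1,3\ (\ty{II}{VII})\\
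0',2'&0,1&1&2\ (\ty{V}{VI}),\quad 0',2'\ (\ty{II}{VII})&3\ (\ty{IV}{VI})\\
1,2&0,1'&2'&1,3\ (\ty{IV}{VI})&2,2'\ (\ty{IV}{VII})\\
2,2'&0,1&3'&0'\ (\ty{V}{VI}),\quad 1'\ (\ty{IV}{VII})&2\ (\ty{III}{VII}),\quad 2'\ (\ty{III}{IV})
\end{array}
\]}%
In each row there is either one new value, or there are two, of which at least one is $a_1$ or $a_2$. So $Z$ is empty. The same reasoning applies to the image of the row under any automorphism of $G$, so each row settles every pair of the types in its last column.

It remains to treat $a=(0,0,0)$. Then $b$ has no zero entry and is not of type I, so we can order it with $b_1\not\equiv b_2$. Here $k=b_3\notin L$. For $c\not\equiv0$, neither $(0,0,c)$ nor $(b_1,b_2,c+k)$ is of type I, so $E(c)=0$. Lemma \ref{lem:spread} now gives $E(0)=0$.
\end{proof}

\subsection{Constructing $\cS$}

For $h,k\in\Z^2$ put $\omega(h,k)=h_1k_2-h_2k_1$, and define
\[
B^\circ(h,k)=\mu^{-1}\,\I^{\omega(h,k)}u(h)u(k-h)u(-k),\qquad
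B(h,k)=B^\circ(h,k)+(1-t^2)\delta(h)\delta(k).
\]
We will show that $B$ satisfies Izumi's equations with the signs left out. Let $r=1/(d-1)$. Then
\[
t/\mu=-r,\qquad \mu^{-2}=r+r^2,\qquad 1-8r=8r^2-2r=-1/d .
\]
The definition and \eqref{eq:u} give
\begin{gather}
B(h,k)=\overline{B(k,h)}=B(-k,h-k),\qquad B(h+\lambda,k)=(-1)^{k_2\lambda_1/4}B(h,k),\label{B1}\\
B(h,0)=\delta(h)-r,\label{B2}\\
|B(h,k)|^2=r+r^2-r\big(\delta(h)+\delta(k)+\delta(h-k)\big)+\delta(h)\delta(k).\label{B3}
\end{gather}
If each of $k$ and $g-g'$ is either zero or outside $L$, then
\begin{equation}\label{B4}
\sum_{h\in G}B(h-g,k)\overline{B(h-g',k)}=\delta(g-g')-\delta(k)/d .
\end{equation}
This follows from \eqref{B2} when $k=0$, and from \eqref{eq:orth} for $\psi_{-k}$ when $k\notin L$.

\begin{lemma}\label{lem:cubic}
Let $a,b$ be balanced triples. Assume that $a_i=b_i$ whenever $a_i\equiv b_i$, and that $a$ is a permutation of $b$ if $a\sim b$. Then
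\begin{equation}\label{B5}
\sum_{l\in G}\prod_{i=1}^3B(b_i-a_i,l+b_i)=B(a_2-b_1,b_3-a_1)\,B(a_3-b_1,b_2-a_1)-\frac{\delta_{a,b}}{d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega=\sum_i\omega(b_i,a_i)$. Since the triples are balanced,
\[
\sum_i\omega(b_i-a_i,l+b_i)=\Omega=\omega(a_2-b_1,b_3-a_1)+\omega(a_3-b_1,b_2-a_1).
\]
So if $B$ is replaced by $B^\circ$, the sum on the left of \eqref{B5} and the product on the right become
\begin{equation}\label{eq:main}
\mu^{-3}\,\I^\Omega\,\langle a,b\rangle\prod_iu(b_i-a_i)\qquad\text{and}\qquad \Pi=\mu^{-2}\,\I^\Omega\prod_{i\ne j}u(a_i-b_j).
\end{equation}

Suppose first that $a\not\sim b$. Then the right side of \eqref{B5} is $\Pi$. By Theorem \ref{thm:sum}, the first expression in \eqref{eq:main} is $\Pi\prod_i|u(a_i-b_i)|^2$. If $a_i\ne b_i$ for all $i$, we are done. Otherwise $a_i=b_i$ for exactly one $i$, and that expression is $t^2\Pi$. The left side of \eqref{B5} then has one further term, at $l=-b_i$, namely
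\[
(1-t^2)\,\mu^{-2}\,\I^\Omega\prod_{j\ne i}u(b_j-a_j)u(a_j-b_i)u(a_i-b_j).
\]
If $j,j'$ are the indices other than $i$, then $u(b_j-a_j)u(b_{j'}-a_{j'})$ and $u(a_j-b_{j'})u(a_{j'}-b_j)$ both equal $1$. So this term is $(1-t^2)\Pi$, as required.

There remain three cases in which $a$ is a permutation of $b$.

If $a=b$, put $h=b_2-b_1$ and $k=b_3-b_1$. By \eqref{B2} the left side is
\[
\delta(h)\delta(k)-r\big(\delta(h)+\delta(k)+\delta(h-k)\big)+3r^2-8r^3 .
\]
The right side is $|B(h,k)|^2-1/d$. These agree by \eqref{B3}, since $2r^2-8r^3=r/d=r-1/d$.

If $a_i=b_i$ for exactly one $i$, then $a$ is obtained by exchanging two incongruent entries $b_j,b_{j'}$. Put $h=b_j-b_{j'}$. By \eqref{B1}--\eqref{B4} the left side is
\[
\sum_l\big(\delta(l+b_i)-r\big)|B(h,l+b_j)|^2=r^2-r\,\delta(b_j-b_i)-r\,\delta(b_{j'}-b_i).
\]
By \eqref{B1} and \eqref{B2} the right side is $(\delta(b_j-b_i)-r)(\delta(b_{j'}-b_i)-r)$, which is the same.

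Finally, if $a_i\ne b_i$ for all $i$, then $a$ is a cyclic permutation of three incongruent elements. Here $\langle a,b\rangle=5+3t^2$ and $\Pi=\mu^{-2}\I^\Omega t^3\prod_iu(b_i-a_i)$, so the left side is $(5+3t^2)\Pi/(\mu t^3)$. One factor on the right is $B(0,0)=1-r$, in place of $B^\circ(0,0)=t^3/\mu$. So the right side is $(1-r)\mu\Pi/t^3$. The two agree because $(1-r)\mu^2=(d-2)(d-1)/d=5+3t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
For $g\in\Z^2$ let $s(g)=(-1)^{g_2\lfloor g_1/4\rfloor}$, and put
\[
\epsilon_h(g)=s(g)s(g+2h),\qquad A_g(h,k)=s(g)s(g+h)s(g+k)s(g+h+k)\,B(h,k).
\]
We have $s(g+\lambda)=(-1)^{g_2\lambda_1/4}s(g)$. Together with \eqref{B1}, this shows that $\epsilon$ and $A$ are well defined on $G$, and that $\epsilon_f$ and $\epsilon_{2e}$ are as stated. We may therefore check each equation on whichever lifts of its indices we like.

Substitute these formulas into Izumi's equations and cancel equal factors $s(\cdot)$ in pairs. Equations \eqref{I1}--\eqref{I3} become trivial, using $s(2h)=1$. Equation \eqref{I4} follows from \eqref{B1}, equation \eqref{I5} from \eqref{B2}, and equation \eqref{I6} from \eqref{B4}. In \eqref{I7}, the sum on the left and the product on the right acquire the same sign
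\[
s(g)\,s(g+x+y)\,s(g-m)\,s(g-m+x)\,s(g-n+x)\,s(g-n+x+y),
\]
which is $1$ when $x=y=0$. What is left is \eqref{B5} for $a=(-x-y,m+x,n+y)$ and $b=(0,m,n)$, and we can choose the lifts of $x$ and $y$ so that Lemma \ref{lem:cubic} applies.

Theorem \ref{thm:izumi} now gives a category with $\rho^2=1+\sum_{g\in G}\alpha_g\rho$, and a subfactor $\cS$ with $\iota\bi=1+\rho$. Write $\rho\iota=\iota+\kappa$. By Frobenius reciprocity $(\kappa,\alpha_g\kappa)=1$ for all $g$. So $\kappa$ is simple and $\alpha_g\rho\iota=\alpha_g\iota+\kappa$, which gives the principal graph.
\end{proof}

\begin{remark}
Choosing the square roots with $\RE p>0>\RE q$ gives the solution tabulated in \cite{GIS}, so $\cS$ is the subfactor constructed there.
\end{remark}

\section{Reconstruction of the Asaeda--Haagerup subfactor}\label{sec:AH}

\subsection{The orbifold}

We apply the orbifold construction of \cite[Section 8]{Izu18} to $\alpha_f$. In our case it takes only a few lines.

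\begin{lemma}\label{lem:orbifold}
There is a fusion category $\cC$ of endomorphisms of a factor, with simple objects $\alpha_g$ and $\alpha_g\rho$ for $g\in\Z/4\Z$, such that $\alpha$ is an action and
\[
\alpha_g\rho=\rho\alpha_{-g},\qquad \rho^2=1+2\sum_{g\in\Z/4\Z}\alpha_g\rho .
\]
For each $g$ there is a Q-system $\iota_g\bi_g=1+\alpha_g\rho$, and its dual category $\cD_g$ contains an invertible object $\beta$ with $\alpha_2\iota_g=\iota_g\beta$.
\end{lemma}

\begin{proof}
The automorphism $\alpha_f$ commutes with $\rho$ and every $\alpha_g$. Since $\epsilon_f=1$, it also fixes $S$ and every $T_g$. Let $P$ be the crossed product of $M$ by $\alpha_f$, with implementing unitary $V$. Extend $\rho$ and the $\alpha_g$ to $P$ by letting them fix $V$. Then $S$ and the $T_g$ remain intertwiners, and $\alpha_f$ becomes inner.

If $x_0+x_1V$ intertwines the extensions of $\sigma$ and $\tau$, then $x_0\in\Hom(\sigma,\tau)$ and $x_1\in\Hom(\alpha_f\sigma,\tau)$. So the extensions of $\alpha_g$ and $\alpha_g\rho$, for $g\in\langle e\rangle=\Z/4\Z$, are irreducible and distinct, and they obey the stated fusion rules.

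For such $g$, the Q-system on $1+\alpha_g\rho$ is given by multiples of $S$ and $T_g$, so it extends to $P$. The automorphism $\alpha_2$ commutes with $\alpha_g\rho$ and fixes $S$ and $T_g$, because $\epsilon_{2e}(g)=1$. Hence $\alpha_2\iota_g$ and $\iota_g$ give isomorphic algebras, and $\beta$ exists by Section \ref{sub:modules}.
\end{proof}

The rest of this section is devoted to the following result.

\begin{theorem}\label{thm:AH}
Each $\cD_g$ contains a Q-system of dimension $\frac{5+\sqrt{17}}2$, which gives the Asaeda--Haagerup subfactor. There is an equivalence $\cD_g\cong\AH_2$, and it takes $\bi_g\iota_g$ to $1+\pi_1$. In particular $\AH_1$ and $\AH_2$ are Morita equivalent to $\cC$.
\end{theorem}

Lemma \ref{lem:orbifold} remains true if $\rho$ is replaced by $\alpha_g\rho$. So it suffices to treat $\iota=\iota_0$ and $\cD=\cD_0$.

\subsection{The dual category}

\begin{lemma}\label{lem:module}
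The $\cC$-module category generated by $\iota$ has six simple objects: the four $\alpha_g\iota$, and two objects $\kappa,\kappa'$ of dimension $\nu\dim\iota$ which are exchanged by $\alpha_1$. We have
\[
\rho\iota=\iota+\kappa+\kappa',\qquad \rho\kappa=\sum_g\alpha_g\iota+m_0\kappa+m_1\kappa',\qquad\text{where }\{m_0,m_1\}=\{3,4\}.
\]
\end{lemma}

\begin{proof}
Frobenius reciprocity gives
\[
(\iota,\alpha_g\iota)=(\rho\iota,\alpha_g\iota)=\delta_{g,0},\qquad(\rho\iota,\alpha_g\rho\iota)=\delta_{g,0}+2 .
\]
So $\rho\iota=\iota+\kappa+\kappa'$, where $\kappa$ and $\kappa'$ are two new simple objects permuted by $\alpha$, and there are no other simple objects. On the $\alpha$-invariant part of the Grothendieck group, $\rho$ satisfies the irreducible equation $\rho^2=1+8\rho$. Hence the number of $\alpha$-orbits is even, and $\alpha_1$ exchanges $\kappa$ and $\kappa'$. Their dimension is therefore $\nu\dim\iota$.

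By reciprocity $\rho\kappa$ contains each $\alpha_g\iota$ once, and comparing dimensions gives $m_0+m_1=7$. On $\kappa-\kappa'$, the object $\rho$ acts by $m_0-m_1$ and $\rho^2$ acts by $1$. So $m_0-m_1=\pm1$.
\end{proof}

\begin{lemma}\label{lem:dual}
The category $\cD$ has nine simple objects. Five of them, $1,\beta,\pi_1,\pi_2,\eta$, have dimensions $1,1,d,d,d+1$, and $\bi\iota=1+\pi_1$. The other four form a set $\Sigma$. Each $x\in\Sigma$ has dimension $\nu$, and $\iota x$ is $\kappa$ or $\kappa'$.
\end{lemma}

\begin{proof}
Every simple object of $\cD$ occurs in $\bi z$ for one of the six objects $z$ of Lemma \ref{lem:module}, and $(\bi z,\bi z')=((1+\rho)z,z')$. In particular $(\bi\alpha_g\iota,\bi\alpha_h\iota)=\delta_{g,h}+\delta_{g,-h}$. So
\[
\bi\iota=1+\pi_1,\qquad \bi\alpha_2\iota=\bi\iota\beta=\beta+\pi_2,\qquad \bi\alpha_1\iota=\bi\alpha_3\iota=\eta,
\]
with five distinct simple objects of the stated dimensions. Next, $(\bi\kappa,\bi\alpha_g\iota)=1$, and $\bi\kappa$ contains neither $1$ nor $\beta$. The same holds for $\kappa'$. So
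\[
\bi\kappa=\pi_1+\pi_2+\eta+\tau,\qquad \bi\kappa'=\pi_1+\pi_2+\eta+\tau',
\]
where $\tau$ and $\tau'$ contain none of the five objects and have dimension $d-1$. Moreover
\[
(\tau,\tau)=(\tau',\tau')=m_0-2,\qquad(\tau,\tau')=m_1-3 .
\]
If $m_0=4$, then $\tau+\tau'$ is a sum of four distinct simple objects. By reciprocity $\iota$ takes each of them to $\kappa$ or $\kappa'$, and the lemma follows.

Suppose that $m_0=3$. Then $\tau=\tau'$ is simple, so every dimension in $\cD$ lies in $\Z[d]$. We repeat the calculation with $\bi_1$ in place of $\bi$, that is, with $1+\alpha_1\rho$ in place of $1+\rho$. Now $(\bi_1\alpha_g\iota,\bi_1\alpha_h\iota)=\delta_{g,h}+\delta_{g,1-h}$. So the $\bi_1\alpha_g\iota$ give two simple objects, and each of them occurs once in $\bi_1\kappa$ and once in $\bi_1\kappa'$. Also
\[
(\bi_1\kappa,\bi_1\kappa)=(\bi_1\kappa',\bi_1\kappa')=5,\qquad(\bi_1\kappa,\bi_1\kappa')=3 .
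\]
Thus $\bi_1\kappa$ and $\bi_1\kappa'$ each have three further distinct simple summands, and share only one of these. If $\xi$ is a summand of $\bi_1\kappa$ which is not shared, then $\iota_1\xi=\kappa$, so $\dim\xi=\nu$. But then $\bar\xi\xi$ is an object of $\cD$ of dimension $\nu^2=(3d+1)/2\notin\Z[d]$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sigma}
There is a self-dual $\sigma\in\Sigma$ with $\sigma^2=1+\sigma+\pi_2$. No product $x\bar x$ with $x\in\Sigma$ contains $\pi_1$.
\end{lemma}

\begin{proof}
Let $x,y\in\Sigma$. Since $\iota x$ is simple, $(\pi_1x,x)=(\iota x,\iota x)-1=0$, which is the second claim. Since $\nu^2/2=(13+3\sqrt{17})/4$ is not an algebraic integer, \eqref{eq:factor} shows that $\beta x\ne x$.

The product $xy$ has dimension $3\nu+2$, and the simple objects outside $\Sigma$ have dimensions $1$, $2\nu+1$ and $2\nu+2$. So $xy$ has either one or three summands in $\Sigma$. If it had three, the rest would be $1+\beta$, which would give $y=\bar x$ and $\beta x=x$. So it has exactly one. In particular, comparing dimensions,
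\begin{equation}\label{eq:xx}
x\bar x=1+x^*+\pi_2
\end{equation}
for some $x^*\in\Sigma$, and $x^*$ is self-dual because $x\bar x$ is.

It follows that there are exactly $16$ triples $(x,y,z)\in\Sigma^3$ for which $xyz$ contains $1$. Cyclic rotation permutes these triples, so the number of $x\in\Sigma$ with $1\subset x^3$ is congruent to $16$ modulo $3$. It is therefore $1$ or $4$. The set of such $x$ is closed under duality. If it has one element, that element is self-dual. If it has four, it contains the self-dual object $x^*$. In either case there is a self-dual $\sigma\in\Sigma$ with $\sigma\subset\sigma^2$, and \eqref{eq:xx} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AH}]
By Lemma \ref{lem:sigma} and Theorem \ref{thm:skein}, $1+\sigma$ admits a Q-system. It gives an irreducible finite depth subfactor of index $1+\nu=\frac{5+\sqrt{17}}2$, which by Theorem \ref{thm:unique} is the Asaeda--Haagerup subfactor up to duality.

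The object $\sigma$ generates $\cD$. Indeed $\pi_2\subset\sigma^2$. Also $(1+\pi_1)\sigma=\bi\iota\sigma$ contains $\pi_2$, so $\pi_1\subset\pi_2\sigma$. Finally $(1+\pi_1)^3=\bi(1+\rho)^2\iota$ contains every simple object. So $\cD$ is an even part of this subfactor, and as it has nine simple objects it is $\AH_2$. By Lemma \ref{lem:sigma}, our $\pi_1$ is the object given that name in Section \ref{sec:prelim}.
\end{proof}

\section{Classification of the Morita equivalence class}\label{sec:six}

For a subgroup $H\le\Z/4\Z$, let $\Gamma_H=\sum_{h\in H}\alpha_h$ be the group algebra in $\cC$, and let $\cC^H$ be its category of bimodules. Write $\AH_4=\cC$, $\AH_5$ and $\AH_6$ for the categories $\cC^H$ with $|H|=1$, $2$ and $4$. The main result of this section completes the description of the class.

\begin{theorem}\label{thm:six}
Up to equivalence, the Morita equivalence class of the Asaeda--Haagerup fusion categories consists of exactly the six categories $\AH_1,\dots,\AH_6$. The categories $\AH_4$, $\AH_5$, $\AH_6$ realize cases (4), (5), (6) of Theorem \ref{thm:cases}, and case (7) does not occur. Every Morita autoequivalence of $\AH_4$, $\AH_5$ or $\AH_6$ comes from an outer automorphism.
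\end{theorem}

The following lemma handles all four cases at once.

\begin{lemma}\label{lem:small}
Let $\cE$ be as in Theorem \ref{thm:cases}, with parameter $m$ as in \eqref{eq:cases}. Then every $\cC$--$\cE$ Morita equivalence $\cM$ contains a simple object of dimension $\sqrt m$.
\end{lemma}

\begin{proof}
Suppose not. Fix $g\in\Z/4\Z$ and write $\iota=\iota_g$. Multiplication by $\bi$ takes $\cM$ into a $\cD_g$--$\cE$ Morita equivalence. By Theorem \ref{thm:AH}, the matrix $(\iota\theta,\iota\theta')$, indexed by the simple objects of that equivalence, is the matrix in \eqref{eq:cases}. So all large objects have the same image under $\iota$, and the images of different small objects have no common summand.

Let $\theta$ be a small object and let $\Theta$ be the sum of the large objects. Then $\iota\theta=x+y$ with $x$ and $y$ simple and distinct. By reciprocity there is an integer $0\le k\le c$ with
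\[
\bi x=\theta+k\Theta,\qquad \bi y=\theta+(c-k)\Theta .
\]
If $k=0$ or $k=c$, then $x$ or $y$ has dimension $\dim\theta/\dim\iota=\sqrt m$. So we must have $c=2$ and $k=1$, and hence $m=4$ and $n=2$.

In this case $x$ and $y$ both have dimension $d+1$, and $(\bi x,\bi x)=(\bi y,\bi y)=3$. For any other simple object $z$ of $\cM$, the object $\bi z$ is a multiple of $\Theta$. So $\dim z$ is an integer multiple of $\dim\Theta/\dim\iota=d-1$, and is not $d+1$. We have shown that $\cM$ has simple objects of dimension $d+1$, and that each such object $z$ satisfies
\[
(\alpha_g\rho,z\bar z)=(\bi z,\bi z)-1=2 .
\]
As $g$ was arbitrary, $10d+2=\dim(z\bar z)\le4+8d$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $\cE$ be a category in the class other than $\AH_1$, $\AH_2$, $\AH_3$, and let $\cM$ be any $\cC$--$\cE$ Morita equivalence. By Lemma \ref{lem:small}, $\cM$ has a simple object $x$ with $\dim(x\bar x)=m<d$. So $x\bar x$ is a sum of invertible objects, and is thus a twisted group algebra of the subgroup $H$ of order $m$. Since $H$ is cyclic, $x\bar x\cong\Gamma_H$. Therefore $\cM$ is the category of $\Gamma_H$-modules, and $\cE\cong\cC^H$.

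Conversely, each $\cC^H$ has four invertible objects coming from $\mathrm{Vec}_{\Z/4\Z}$, so it is none of $\AH_1$, $\AH_2$, $\AH_3$. Let $x$ be the free $\Gamma_H$-module of rank one. Then $(\rho x,\rho x)=(\rho^2,\Gamma_H)=1$, so the simple $\Gamma_H$-modules are the $\alpha_gx$ and the $\alpha_g\rho x$. Their squared dimensions are $|H|$ and $|H|d^2$. By Lemma \ref{lem:small}, $\cC^H$ has parameter $m=|H|$. Since $m$ is an invariant of the category, the three categories $\cC^H$ are pairwise inequivalent. This proves that there are exactly six categories, and that $\AH_4$ and $\AH_5$ realize cases (4) and (5).

To place $\AH_6$ we argue as in \cite{GIS}. Since $\cC$ realizes case (4), a $\cC$--$\AH_3$ equivalence contains a simple object $y$ with $\dim(y\bar y)=28d+4$. Then $y\bar y$ contains all four $\alpha_g$. By \eqref{eq:factor}, some $\AH_6$--$\AH_3$ equivalence has a simple object of squared dimension $7d+1$. Case (7) has no such object, so $\AH_6$ realizes case (6), and no category realizes case (7).

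Finally, the first paragraph shows that any two $\cC$--$\cC^H$ Morita equivalences agree as left module categories. They therefore differ by a tensor autoequivalence of $\cC^H$, which is the last assertion.
\end{proof}

\begin{remark}
Since the Brauer--Picard group is the Klein four-group, there are exactly four Morita equivalences between any two of the six categories. By the last part of the theorem, the outer automorphism groups of $\AH_4$, $\AH_5$ and $\AH_6$ are also Klein four-groups.
\end{remark}

\appendix
\section{Translates of $u$}

The table gives $u(l+x)$ for the values of $x$ that occur in the nine sums of Section \ref{sec:S}. Each term of such a sum is a product of entries from one column, with the entries belonging to the second tuple conjugated.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|cccc|cccc}
x\ \backslash\ l&0&e&2e&3e&f&e+f&2e+f&3e+f\\\hline
0&t&p&1&\bp&1&q&\I&\bq\\
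e&p&1&\bp&t&q&\I&\bq&-1\\
-e&\bp&t&p&1&-\bq&1&q&\I\\
2e&1&\bp&t&p&\I&\bq&-1&-q\\
-2e&1&\bp&t&p&-\I&-\bq&1&q\\
f&1&q&\I&\bq&t&-p&1&-\bp\\
-f&1&-q&\I&-\bq&t&p&1&\bp\\
e+f&q&\I&\bq&-1&-p&1&-\bp&t\\
-e+f&-\bq&1&q&\I&-\bp&t&-p&1\\
-e-f&\bq&1&-q&\I&\bp&t&p&1\\
2e+f&\I&\bq&-1&-q&1&-\bp&t&-p\\
-2e-f&-\I&\bq&1&-q&1&\bp&t&p
\end{array}
\]

\end{document}
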